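# Invasion of unstable states in periodic media without positivity or monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spatially periodic reaction-diffusion systems in $\mathbb R^N$, $N\ge2$, whose zero state is linearly unstable. The classical proofs that invasion is at least as fast as the linear speed $c^*(e)$ rely on the positivity of solutions. We prove this lower bound for solutions of arbitrary sign and for nonlinear terms with no order structure. For general diffusion and advection coefficients it holds on an open and dense set of compactly supported data. When the diffusion is the Laplacian, it holds for *every* nonzero compactly supported datum, provided that the linear growth rate is scalar or belongs to an open and dense set of cooperative matrix fields. The corresponding statement is false for constant matrices. Under a KPP bound we obtain the Freidlin–Gärtner formula for the invaded set. The proof rests on a unique continuation theorem at infinity and on an estimate that excludes fronts of small amplitude.

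**Keywords:** spreading speed, periodic media, sign-changing solutions, Freidlin–Gärtner formula, unique continuation.

**AMS Subject Classification (2020):** 35K57, 35B40, 35B60, 35K40.

## 1. Introduction and main results

We study the system
$$\partial_tu+Lu=f(x,u),\qquad t>0,\ x\in\mathbb R^N,\tag{1.1}$$
where $N\ge2$, $u$ takes values in $\mathbb R^d$, $d\geq1$, and $L={\rm diag}(L^1,\dots,L^d)$ with
$$L^iu_i=-{\rm tr}(A^i(x)D^2u_i)+q^i(x)\cdot\nabla u_i .$$
All coefficients are $\mathbb Z^N$-periodic, and $u=0$ is an unstable equilibrium. The question is how fast a localized disturbance invades it.

For nonnegative solutions of scalar equations, the answer goes back to Aronson and Weinberger [1] and, in periodic media, to Gärtner and Freidlin [10]; see also [13, 19, 21]. Monotone periodic systems were treated by Du, Li and Shen [7]. Deng, Ducrot and Griette [6] proved that every positive pulsating wave of such a system has speed at least $c^*(e)$, the speed of the linearized system. They constructed these waves for sublinear reactions, and they raised the question of which conditions on (1.1) allow propagation into the unstable state. Girardin [11] proved the Freidlin–Gärtner formula for nonnegative solutions of non-cooperative KPP systems, by comparison with auxiliary cooperative systems.

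In physics, the linear speed is expected to be a lower bound regardless of positivity. This is part of the marginal stability picture of Dee and Langer [5] and van Saarloos [20]. Collet and Eckmann [4] proved *upper* bounds without a comparison principle. Avery and Scheel [3] proved selection of the linear speed on the line, for data close to a spectrally stable front. We refer to [2] for a recent survey. We are not aware of a published lower bound for arbitrary sign-changing data in several dimensions. The difficulty is cancellation: already $u_t=\Delta u+u-u^3$ has oscillating fronts of every speed in $(0,2)$, and one must show that compactly supported data cannot follow them.

### 1.1 Setting of the problem

We write $|\cdot|$ for the Euclidean norm, $\mathbf 1=(1,\dots,1)^T$ and $\mathbb T^N=\mathbb R^N/\mathbb Z^N$. Inequalities between vectors are componentwise. We assume the following throughout.

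**(C)** The matrices $A^i$ are symmetric, uniformly elliptic and of class $C^{1,\alpha}(\mathbb T^N)$, and $q^i\in C^\alpha(\mathbb T^N)$. This includes operators in divergence form.

**(N1)** One has $f(x,u)=B(x)u+g(x,u)$, where $B$ and $g$ are periodic and $C^\alpha$ in $x$, locally uniformly in $u$, and $g(x,0)=0$. For some $\beta\in(0,1]$ and every $M>0$,
$$|g(x,u)-g(x,v)|\le K_M(|u|+|v|)^\beta|u-v|\qquad\text{if }|u|,|v|\le M .$$

**(N2)** One of the following holds.

- (a) $B$ is cooperative and fully coupled: $B_{ij}\ge0$ for $i\ne j$, and $(\max|B_{ij}|)$ is irreducible.
- (b) $L^1=\dots=L^d$ and $B=b(x)I$ for a real function $b$.

Put $\mathcal A=B-L$. For $\zeta\in\mathbb C^N$, let $\mathcal A_\zeta=e^{\zeta\cdot x}\mathcal Ae^{-\zeta\cdot x}$, acting on periodic functions. For $p\in\mathbb R^N$, let $H(p)$ be the principal eigenvalue of $\mathcal A_p$. The instability assumption is

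**(N3)** $\min_{\mathbb R^N}H>0$.

This is the condition $\lambda_1<0$ of [6]. The linear speed and the Wulff shape are
$$c^*(e)=\min_{\lambda>0}\frac{H(\lambda e)}{\lambda},\qquad \mathcal W=\{v\in\mathbb R^N: v\cdot e\le c^*(e)\ \text{for all } e\in\mathbb S^{N-1}\}.$$
Only the linearization is cooperative. No sign or monotonicity is imposed on $g$ or on $u$.

**Definition 1.1.** A *localized solution* is a bounded classical solution of (1.1) whose initial datum $u_0$ is continuous and compactly supported. Given $\delta>0$, its *invaded set* and its *front position* are
$$\mathcal I(T)=\Big\{x:\max_{0\le t\le T}|u(t,x)|\ge\delta\Big\},\qquad X_e(T)=\sup_{x\in\mathcal I(T)}x\cdot e .$$
We call $u$ *invasive* if, for every $e\in\mathbb S^{N-1}$,
$$\limsup_{T\to\infty}\frac{X_e(T)}{T}\ge c^*(e),$$
and the upper limit is a limit whenever equality holds.

### 1.2 Statement of the results

The following theorems hold with one level $\delta>0$, which depends only on $L$, $B$, $\beta$ and $K_1$. We give $C_c(\mathbb R^N;\mathbb R^d)$ the topology defined by the norms
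$$[w]_p=\sup_x e^{p\cdot x}|w(x)|,\qquad p\in\mathbb R^N .$$

**Theorem 1.1.** *Assume that solutions of (1.1) are global and bounded in terms of $\|u_0\|_\infty$. Then the solution is invasive for all $u_0$ in an open and dense subset of $C_c(\mathbb R^N;\mathbb R^d)$.*

Our main result removes the exceptional data when $L=-\Delta$. In case (a) this requires a condition on $B$, which we now describe.

Let $n\in\mathbb Z^N$ be primitive. Let $\mathcal H_n\subset L^2(\mathbb T^N;\mathbb C^d)$ be spanned by the Fourier modes $e^{2\pi ikn\cdot x}$, $k\in\mathbb Z$, and let $B_n$ be the average of $B$ over the hyperplanes orthogonal to $n$. For $z\in\mathbb C$,
$$\mathcal A^n_z=(\nabla-zn)^2+B_n$$
is an ordinary differential operator on $\mathcal H_n$. Suppose that the mean $\overline B$ of $B$ has distinct eigenvalues $b_1,\dots,b_d$. For large real $z$, the operator $\mathcal A_z^n$ then has simple eigenvalues $\nu_j^n(z)=z^2|n|^2+b_j+O(1/z)$; see Lemma 5.4.

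**Definition 1.2.** The field $B$ is *linked* if $\overline B$ has distinct eigenvalues and, for some primitive $n$, each branch $\nu^n_j$ can be continued analytically, along a path of simple eigenvalues, to one of the branches $\nu_1^n(\cdot-2\pi ik)$, $k\in\mathbb Z$.

Appendix A shows that linked fields are open and dense among cooperative and fully coupled fields.

**Theorem 1.2.** *Let $L=-\Delta$. Assume either that $B=b(x)I$, or that $B$ is linked. Then every nonzero localized solution of (1.1) is invasive.*

**Theorem 1.3.** *Assume that*
$${\rm sgn}(u_i)f_i(x,u)\le\sum_jB_{ij}(x)|u_j|\qquad\text{for all }i,x,u,\tag{1.2}$$
*or, in case (b), that $u\cdot f(x,u)\le b(x)|u|^2$. Then every invasive solution satisfies*
$$\frac1T\,\mathcal I(T)\longrightarrow\mathcal W\qquad\text{in the Hausdorff distance, as }T\to\infty .$$
*In the setting of Theorem 1.2, this applies to every nonzero localized solution.*

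**Remark 1.4.** Without a KPP bound the invasion may be faster than $c^*(e)$, as it is for pushed fronts. Our results locate the points that have been reached by the level $\delta$; they do not describe the state left behind. We do not know how to remove the exceptional data for unequal or variable diffusions, or in the presence of advection.

### 1.3 Elements of the proof

Pair $u$ with the positive exponential solutions of the adjoint linear system. For steep exponents $p$, this pairing has a limit $a(p)$ as $t\to\infty$, which is analytic in $p$. We call it the *amplitude*. There are two things to prove.

The first is that a solution with $a\not\equiv0$ is invasive. Analytic continuation in $p$ shows that a solution which is not faster than $c^*(e)$ has size $e^{-o(t)}$ somewhere near $x\cdot e=c^*(e)t$. To reach a fixed size we slide a curved barrier onto $|u|$. At the contact point the maximum principle is unavailable, and we use a local estimate for the linear system instead. That estimate combines the Malgrange–Ehrenpreis averaging over complex circles with Ehrenpreis' cut-off functions; see [14] for both.

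The second is that $a\equiv0$ forces $u\equiv0$. This is a unique continuation property at infinity, related to the parabolic Hardy principle of Escauriaza, Kenig, Ponce and Vega [8]. Their theorem says that $u(1,\cdot)$ cannot decay faster than the heat kernel. We need more: $e^{|x|^2/4}u(1,x)$ must oscillate slowly at some distant points which avoid the resonances of the lattice. We find such points by applying Poon's frequency function [18] to the Appell transform of $u$, on at most $N+1$ scales.

At these points a few eigenvalues of $\mathcal A_\zeta$ are isolated, and we continue them to the principal one. Isolated branches at large complex quasimomentum also underlie the irreducibility theorems for Bloch varieties of Knörrer and Trubowitz [16] and of Liu [17]. Those theorems do not suffice here, because the nonlinear terms confine the amplitude to a part of the Bloch variety.

### 1.4 Examples

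Consider first the Ginzburg–Landau equations
$$\partial_tu=\Delta u+b(x)u-|u|^2u\quad(u\in\mathbb R^d),\qquad \partial_tu=\Delta u+b(x)u-(1+i\gamma)|u|^2u\quad(u\in\mathbb C),$$
with $\gamma\in\mathbb R$. Here $H$ is even and convex, so (N3) says that $H(0)>0$. By Theorems 1.2 and 1.3, every nonzero compactly supported datum then invades exactly the Wulff shape.

Next consider the monotone system
$$\partial_tu_1=\Delta u_1+(2+\varepsilon\cos2\pi x_1)u_1+u_2-u_1^3,\qquad \partial_tu_2=\Delta u_2+u_1+2u_2-u_2^3 .$$
For $\varepsilon=0$ one has $c^*(e)=2\sqrt3$. However, solutions of the form $(v,-v)$ satisfy $v_t=\Delta v+v-v^3$, and so spread at speed at most $2$. Thus Theorem 1.2 needs some condition on $B$. For small $\varepsilon\ne0$ the field is linked, by Step 3 of Appendix A. An arbitrarily weak heterogeneity therefore forces *all* nonzero localized solutions to spread at the full linear speed.

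*Outline of the paper.* Section 2 defines the amplitude. Section 3 excludes small fronts. Section 4 proves Theorems 1.1 and 1.3, and Section 5 proves Theorem 1.2.

## 2. Preliminaries

In case (b), eigenvalues, multiplicities and spectral projections refer to the scalar operator, which acts on each component. In that case $\phi_p$ below is the scalar eigenfunction times $\mathbf 1$.

We use the following standard facts; see [6, Section 2], [12] and [15].

- The operators $\mathcal A_\zeta$ form a holomorphic family with compact resolvent in $L^2(\mathbb T^N)$.
- For real $p$, the eigenvalue $H(p)$ is algebraically simple and has maximal real part. Its eigenfunction $\phi_p$ and its adjoint eigenfunction $\phi_p^*$ are continuous and strictly positive.
- The function $H$ is real analytic and convex, and $H(p)\ge c|p|^2-C$ for some $c>0$.

Hence $c_e(\lambda):=H(\lambda e)/\lambda$ has a unique minimizer $\lambda^*=\lambda^*(e)$, which is continuous in $e$. The function $c_e$ increases strictly to $+\infty$ on $[\lambda^*,\infty)$, and $e\cdot\nabla H(\lambda^*e)=c^*(e)$.

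The semigroup $e^{t\mathcal A}$ is positive, and it has a continuous kernel with Gaussian bounds [9]. Put $\langle w\rangle_p=\int e^{p\cdot x}|w|\,dx$. Comparison with $e^{-p\cdot x}\phi_p$, and testing against $e^{p\cdot x}\phi_p^*$, give
$$[e^{t\mathcal A}w]_p\le C_pe^{tH(p)}[w]_p,\qquad\langle e^{t\mathcal A}w\rangle_p\le C_pe^{tH(p)}\langle w\rangle_p,\tag{2.1}$$
with $C_p$ locally bounded in $p$.

Let $u$ be a localized solution, and let $\mathcal P=\partial_t-\mathcal A$. We write $g$ for $g(x,u(t,x))=\mathcal Pu$. Then $|g|\le K'\min(|u|,|u|^{1+\beta})$, where $K'$ depends on $u$ only through $\sup|u|$. Duhamel's formula and Gronwall's lemma yield
$$[u(t)]_p\le C_pe^{(H(p)+C_pK')t}[u_0]_p .\tag{2.2}$$
Define
$$\Psi(p)=\max\Big(0,\limsup_{t\to\infty}\frac1t\log[u(t)]_p\Big),\qquad\Psi_\beta(p)=(1+\beta)\Psi\Big(\frac p{1+\beta}\Big).$$
These functions are finite and convex, hence continuous, and they vanish at $0$. Since $[g(t)]_p\le e^{t\Psi_\beta(p)+o(t)}$, Duhamel's formula gives
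$$\Psi\le\max(H,\Psi_\beta).\tag{2.3}$$

**Lemma 2.1.** *Let $\Lambda\ge\lambda^*(e)$ satisfy $\Psi(\lambda^*e)\le\lambda^*c_e(\Lambda)$. Then $\Psi(\lambda e)\le H(\lambda e)$ and $\Psi_\beta(\lambda e)<H(\lambda e)$ for all $\lambda>\Lambda$.*

*Proof.* The function $\psi(\lambda)=\Psi(\lambda e)/\lambda$ is nondecreasing. Hence the inequality $\psi(\lambda)\le c_e(\max(\lambda,\Lambda))$ holds for $\lambda\le\lambda^*$. By (2.3),
$$\psi(\lambda)\le\max\big(c_e(\lambda),\psi(\lambda/(1+\beta))\big),$$
so the inequality extends by induction to $\lambda\le(1+\beta)^k\lambda^*$ for every $k$. Both assertions follow, because $c_e$ is strictly increasing on $[\lambda^*,\infty)$. ∎

By (2.2), the lemma always applies with a large $\Lambda$, uniformly in $e$. Therefore the open set
$$\mathcal U=\{p:\Psi_\beta(p)<H(p)\}$$
contains $\{|p|>P\}$, where $P$ depends on $u$ only through a bound for $\sup|u|$.

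The Bloch transform
$$\hat w(\zeta)(x)=\sum_{n\in\mathbb Z^N}e^{\zeta\cdot(x+n)}w(x+n)$$
turns (1.1) into $\partial_t\hat u=\mathcal A_\zeta\hat u+\hat g$. Let $\mathcal S$ be the set of pairs $(\zeta,\nu)$ such that $\nu$ is an algebraically simple eigenvalue of $\mathcal A_\zeta$ and ${\rm Re}\,\nu>\Psi_\beta({\rm Re}\,\zeta)$. It is a complex manifold with local coordinate $\zeta$. If $\Pi$ is the spectral projection of $\nu$, then
$$Z(\zeta,\nu)=e^{-\nu t}\Pi\hat u(t,\zeta)+\int_t^\infty e^{-\nu\tau}\Pi\hat g(\tau,\zeta)\,d\tau\tag{2.4}$$
does not depend on $t\ge0$. The integral converges locally uniformly, since the norm of $\hat g(\tau,\zeta)$ is controlled by finitely many norms $[g(\tau)]_{p'}$ with $p'$ close to ${\rm Re}\,\zeta$. Thus $Z$ is holomorphic on $\mathcal S$. Moreover, $\mathcal S$ is invariant under the translations $\zeta\mapsto\zeta+2\pi in$, $n\in\mathbb Z^N$, and these multiply $Z$ by $e^{2\pi in\cdot x}$.

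The *amplitude* of $u$ is the real analytic function
$$a(p)=Z(p,H(p))=\lim_{t\to\infty}e^{-tH(p)}\Pi\hat u(t,p),\qquad p\in\mathcal U .$$
Here $\Pi\hat w(p)$ is obtained by testing $w$ against $e^{p\cdot x}\phi_p^*$. In particular, $\|\Pi\hat w(p)\|\le C_p\langle w\rangle_p$, and $\Pi\hat w(p)\neq0$ if $w\ge0$ and $w\not\equiv0$.

We write $a\not\equiv0$ if $a$ does not vanish identically on the connected set $\{|p|>P\}$.

## 3. Nonexistence of small fronts

### 3.1 A local estimate for the linear system

**Lemma 3.1.** *Let $\mathcal J\subset(0,\infty)$ be a compact interval. There are $m,C\ge1$ with the following property. Let $e\in\mathbb S^{N-1}$, $c,\mu\in\mathcal J$ and $0<\rho\le\mu$. Let $\ell\ge N+2$ be an integer, and let $R=C\ell\rho^{-m}$. Given $(t_1,x_1)$, put*
$$s=(x-x_1)\cdot e-c(t-t_1),\qquad\Phi=e^{\mu s+\rho|s|}.$$
*If $w$ is of class $C^{1,2}$, and $w$ and $\mathcal Pw$ are bounded on $[t_1-R,t_1+R]\times\mathbb R^N$, then*
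$$|w(t_1,x_1)|\le CR^{N+2}\big(\sup\Phi|\mathcal Pw|+e^{-\ell}\sup\Phi|w|\big),\tag{3.1}$$
*where the suprema are taken over this slab.*

*Proof.* We may assume that $t_1=0$, that $x_1\in Q=[0,1)^N$, and that both suprema are finite.

**Step 1. A convolution equation.** Let $\xi$ be real, and let $\psi$ be a normalized eigenfunction of $\mathcal A_{i\xi}$ with eigenvalue $\nu$. With $D=\|(\nabla-i\xi)\psi\|_{L^2}$, integration by parts gives
$${\rm Re}\,\nu\le C-D^2/C,\qquad|{\rm Im}\,\nu|\le C(1+D).$$
So the purely imaginary eigenvalues are bounded, uniformly in $\xi$. Fix $h\in(0,1]$ such that $\pi/h$ exceeds their modulus.

For $k\in\mathbb Z$, set $W(k)=w(kh,\cdot)$ if $|kh|\le R$, and $W(k)=0$ otherwise. Set $F(k)=W(k)-e^{h\mathcal A}W(k-1)$. For complex $z$ with $|z-\mu|\le\rho$, let $W_z=e^{zs}W$ and $F_z=e^{zs}F$. Then $|W_z|\le\sup\Phi|w|$. Duhamel's formula and (2.1) give
$$|F_z(k)|\le C\sup\Phi|\mathcal Pw|\quad\text{if }|kh|\le R-h,\qquad|F_z(k)|\le C\sup\Phi|w|\quad\text{for all }k.\tag{3.2}$$

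Cut $\mathbb R^N$ into translates of $Q$, and regard $W_z$ and $F_z$ as sequences on $\mathbb Z^{1+N}$ with values in $L^\infty(Q)$. By periodicity, $F_z=W_z-T_z*W_z$ for an operator-valued kernel $T_z$. Its Fourier series at $\theta=(\tau,\xi)$ is
$$\widehat T_z(\theta)=e^{i\tau-zch}\,e^{-i\xi\cdot x}\,e^{h\mathcal A_{ze+i\xi}}\,e^{i\xi\cdot x}.$$
By the Gaussian bounds, this is an integral operator on $Q$ with a bounded continuous kernel, which is entire in $(z,\theta)$. Let $\mathcal D(z,\theta)$ be the Fredholm determinant of $I-\widehat T_z(\theta)$. On bounded sets of parameters, Fredholm's formulas give
$$\|(I-\widehat T_z(\theta))^{-1}\|\le C/|\mathcal D(z,\theta)|.$$

**Step 2. Circles without zeros.** Let $\theta\in[0,2\pi]^{1+N}$. At $z=i(\tau+\pi)/(ch)$, the operator $I-\widehat T_z(\theta)$ is conjugate to $I+e^{h\mathcal A_{i\xi'}}$ for a real $\xi'$. It is invertible by the choice of $h$. By compactness, $|\mathcal D|$ is bounded below at this point, uniformly in $(\theta,e,c)$.

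Jensen's formula and Harnack's inequality now give a uniform integer $m\geq1$ such that
$$|\mathcal D(z,\theta)|\ge C^{-1}\prod_j|z-z_j|\qquad\text{for }|z|\le2\max\mathcal J,$$
with at most $m$ factors. Choose a radius $\rho_\theta\in[\rho/2,\rho]$ at distance at least $\rho/(4m+4)$ from all the numbers $|z_j-\mu|$. Then $|\mathcal D(z,\theta)|\ge\rho^m/C$ on the circle $|z-\mu|=\rho_\theta$. A Neumann series yields
$$\|(I-\widehat T_z(\theta'))^{-1}\|\le C\rho^{-m}\quad\text{if }|z-\mu|=\rho_\theta,\ \theta'\in\mathbb C^{1+N},\ |\theta'-\theta|\le\rho^m/C.\tag{3.3}$$

**Step 3. Partition of unity.** Divide the torus of the variable $\theta$ into equal cubes, with centres $\theta_j$ and side comparable to $c_0\rho^m$, where $c_0$ is small. Convolve their indicator functions $\ell$ times with a mollifier of radius $c_0\rho^m/\ell$. We obtain a partition of unity $(\chi_j)$ with bounded overlap, such that $|\partial^\alpha\chi_j|\le(C\ell\rho^{-m})^{|\alpha|}$ for $|\alpha|\le\ell$.

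For $|z-\mu|=\rho_{\theta_j}$, let $K_{j,z}$ be the kernel whose Fourier series is $\chi_j(I-\widehat T_z)^{-1}$. By (3.3), Cauchy's inequalities and $\ell$ integrations by parts,
$$\|K_{j,z}(Y)\|\le C\rho^{-m}|{\rm supp}\,\chi_j|\min\big(1,(R_1/|Y|)^\ell\big),\qquad R_1=C\ell\rho^{-m}.$$
The sum of the last factor over $Y\in\mathbb Z^{1+N}$ is at most $CR_1^{N+1}$. Its sum over $|Y|\ge3R_1$ is at most $CR_1^{N+1}e^{-\ell}$. We choose the constant in $R$ so that $R/h-1\ge3R_1$.

Let $\check\chi_j$ be the sequence of Fourier coefficients of $\chi_j$. The function $z\mapsto(\check\chi_j*W_z)(0)$ is holomorphic in the disc $|z-\mu|<\rho_{\theta_j}$ and continuous up to its boundary. On the boundary it equals $(K_{j,z}*F_z)(0)$. The maximum modulus principle and (3.2) therefore bound its value at $z=\mu$ by
$$C|{\rm supp}\,\chi_j|\,R^{N+2}\big(\sup\Phi|\mathcal Pw|+e^{-\ell}\sup\Phi|w|\big).$$
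Since $\sum_j\check\chi_j*W_\mu=W_\mu$, summing over $j$ proves (3.1). ∎

### 3.2 From subexponential size to a fixed size

**Proposition 3.2.** *The following holds for all $\delta>0$ below a threshold which depends only on $L,B,\beta,K_1$. Let $u$ be a localized solution, and let $e\in\mathbb S^{N-1}$, $\lambda=\lambda^*(e)$ and $s=x\cdot e-c^*(e)t$. Assume that, as $t\to\infty$,*

1. *$|u(t,x)|\le e^{-\lambda s+o(t)}$ uniformly in $x$;*
2. *there are points $x_t$ with $s(t,x_t)=o(t)$ and $|u(t,x_t)|\ge e^{-o(t)}$.*

*Then, for every $\varepsilon\in(0,1/2)$ and all large $T$, one has $|u|\ge\delta$ somewhere in $\{|t-T|\le\varepsilon T,\ |s|\le\varepsilon T\}$.*

*Proof.* Suppose that the conclusion fails along a sequence $T\to\infty$. By assumption 1, we then have
$$|u|<\delta\qquad\text{for }|t-T|\le\varepsilon T,\ s\ge-\varepsilon T,\tag{3.4}$$
when $T$ is large. Choose $\mathcal J$ containing in its interior all the values of $c^*$, $\lambda^*$ and $\lambda^*/4$. Let $m$ be given by Lemma 3.1, and put $\kappa=1/(4m)$.

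**Step 1. A contact point.** Let $\varrho(D)=D^{-\kappa}+(D/T)^\kappa$. Define a concave $C^1$ function $\varphi$ by $\varphi(0)=0$, $\varphi'(0)=-\lambda/2$ and
$$-\varphi''(\sigma)=\frac{\kappa\lambda}8\,\frac{\varrho(1+|\sigma|)}{1+|\sigma|}\,\mathbf 1_{\{1+|\sigma|\le T\}} .$$
Since $\int_1^T\varrho(D)\,dD/D\le2/\kappa$, we have $\lambda/4\le-\varphi'\le3\lambda/4$.

Define $\sigma(t,x)\in(-\infty,+\infty]$ by $|u|=\delta e^{\varphi(\sigma)}$, and let
$$Y=\sup\Big\{s-\sigma-\frac{(t-T)^2}T:\ |t-T|\le\varepsilon T,\ x\in\mathbb R^N\Big\}.$$
By (2.2), $u$ decays faster than any exponential in $x$. So the supremum is attained at a point $(t_1,x_1)$. Let $s_1$ and $\sigma_1$ be the values of $s$ and $\sigma$ there.

Assumption 2 gives $Y\ge-o(T)$. Assumption 1 gives $\sigma\ge4s/3-o(T)$ for $s\ge0$, and $\sigma$ is bounded below because $u$ is bounded. Thus $s-\sigma\le-|s|/3+o(T)$. It follows that $s_1$, $t_1-T$, $Y$ and $\sigma_1$ are all $o(T)$. In particular, $|u(t_1,x_1)|=e^{-o(T)}$, and $\sigma_1>0$ by (3.4).

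Put $c=c^*(e)+2(t_1-T)/T$ and $s'=(x-x_1)\cdot e-c(t-t_1)$. The definition of $Y$ gives
$$|u|\le\delta\exp\Big(\varphi(\sigma_1+s')+\lambda\frac{(t-t_1)^2}T\Big)\qquad\text{for }|t-T|\le\varepsilon T,\tag{3.5}$$
with equality at $(t_1,x_1)$.

**Step 2. Choice of the parameters.** From now on, $C$ does not depend on $u,e,\delta,T$, or on the integer $\ell_0\ge N+2$ to be chosen below. Set
$$D=1+\sigma_1,\qquad\mu=-\varphi'(\sigma_1),\qquad\rho=\frac{\beta\kappa\lambda}{256}\varrho(D),\qquad\ell=\ell_0+\lceil\rho D\rceil .$$
Note that $\rho\le\beta\lambda/128$. If $|\sigma-\sigma_1|\le D/8$, then $1+|\sigma|\in[7D/8,9D/8]$, and hence $-\varphi''(\sigma)\ge16\rho/D$. By concavity,
$$\varphi(\sigma_1+s')\le\varphi(\sigma_1)-\mu s'-2\rho(|s'|-D/8)_+ .\tag{3.6}$$

Let $R=C\ell\rho^{-m}$ be as in Lemma 3.1. We have
$$\rho^{-1}\le C\min\big(D^\kappa,(T/D)^\kappa,T^{\kappa/2}\big).$$
The first of these bounds gives $\rho^{-1}\le C\rho D$. The other two control $R^2/T$. Together they yield
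$$R\le C(\ell_0+\rho D)^{m+1},\qquad\frac{R^2}T\le C\ell_0^2T^{-3/4}+C\rho D\Big(\frac DT\Big)^{1/2}.\tag{3.7}$$
So $R=o(T)$. For large $T$, the number $E=e^{\lambda R^2/T}$ satisfies $E^2\le e^{1+\rho D/8}$.

**Step 3. Contradiction.** Let $w=u/|u(t_1,x_1)|$ and $\Phi=e^{\mu s'+\rho|s'|}$. For $|t-t_1|\le R$, (3.5) and (3.6) give
$$\Phi|w|\le Ee^{\rho D/8}\ \text{ everywhere},\qquad\Phi|w|\le Ee^{-\rho D/4}\ \text{ if }|s'|\ge D/2.$$
We claim that
$$\Phi|\mathcal Pw|\le C\delta^\beta E^2e^{-\rho D/4}.$$
Where $s\ge-\varepsilon T$ we have $|\mathcal Pw|\le K_1|u|^\beta|w|$. There are three cases.

- If $s\ge-\varepsilon T$ and $|s'|\ge D/2$, the claim follows from (3.4).
- If $|s'|\le D/2$, then (3.5) gives $|u|\le C\delta Ee^{-\lambda D/8}$. The claim follows because $3\rho\le\beta\lambda$.
- If $s\le-\varepsilon T$, then $s'\le-\varepsilon T/2$, so $\Phi\le e^{-\lambda\varepsilon T/16}$. Also $|\mathcal Pw|\le e^{o(T)}$ and $D=o(T)$. The claim holds for large $T$.

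Lemma 3.1 and (3.7) now give
$$1\le C(\ell_0+\rho D)^{(m+1)(N+2)}e^{-\rho D/8}(\delta^\beta+e^{-\ell_0})\le C\ell_0^{(m+1)(N+2)}(\delta^\beta+e^{-\ell_0}).$$
This is false if we first choose $\ell_0$ large and then $\delta$ small. ∎

## 4. Lower bound on the spreading speed

### 4.1 Solutions with nonzero amplitude

**Proposition 4.1.** *For $\delta$ small enough, depending only on $L,B,\beta,K_1$, every localized solution with $a\not\equiv0$ is invasive.*

*Proof.* Fix $e$, and write $c^*=c^*(e)$ and $\lambda=\lambda^*(e)$. We assume that $\limsup X_e(T)/T\le c^*$, and we must prove that $\liminf X_e(T)/T\ge c^*$. It suffices to verify the two assumptions of Proposition 3.2.

**Step 1. The upper bound.** Let $\lambda'=(1+\beta)\lambda$. Then $H(\lambda'e)-c^*\lambda'$ is bounded below by a positive constant, uniformly in $e$. Let $c>c^*$ be so close to $c^*$ that $H(\lambda'e)-c\lambda'$ exceeds half of this constant. There is $T_0$ such that $|u|<\delta$ for $t\ge T_0$ and $x\cdot e\ge ct$.

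Normalize the eigenfunctions by $\min_{i,x}(\phi_{\lambda e})_i=2$ and $\max_{i,x}(\phi_{\lambda'e})_i=1$. On the set where $t\ge T_0$ and $y:=x\cdot e-ct-y_0\ge0$, with $y_0\ge0$, consider
$$\bar u=\delta\big(e^{-\lambda y}\phi_{\lambda e}-e^{-\lambda'y}\phi_{\lambda'e}\big).$$
We have $\delta e^{-\lambda y}\mathbf 1\le\bar u\le C\delta e^{-\lambda y}\mathbf 1$. Since $c\lambda\geq H(\lambda e)$,
$$\mathcal P\bar u\ge\delta\big(H(\lambda'e)-c\lambda'\big)e^{-\lambda'y}\phi_{\lambda'e}\ge K_1|\bar u|^{1+\beta}\mathbf 1$$
if $\delta$ is small. By Kato's inequality and the cooperativity of $B$, the vector $U=(|u_1|,\dots,|u_d|)^T$ satisfies $\mathcal PU\le K_1|U|^{1+\beta}\mathbf 1$ on this set.

We have $U\le\bar u$ at $y=0$. By (2.2), the same holds at $t=T_0$ if $y_0$ is large. The comparison principle for this auxiliary cooperative system gives $U\le\bar u$. Since $u$ is bounded, it follows that $|u|\le C_ce^{-\lambda(x\cdot e-ct)}$ for all $t\ge T_0$ and all $x$. Letting $c\downarrow c^*$ proves assumption 1.

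**Step 2. The lower bound.** Step 1 shows that $\Psi(\lambda e)\le\lambda c^*$. So Lemma 2.1 applies with $\Lambda=\lambda$. The ray $\{\mu e:\mu>\lambda\}$ therefore lies in the component of $\mathcal U$ which contains $\{|p|>P\}$. By analyticity, there are points $p\in\mathcal U$ arbitrarily close to $\lambda e$ with $a(p)\ne0$. For each of them, $\langle u(t)\rangle_p\ge C^{-1}e^{tH(p)}$ for large $t$.

By (2.2), there is $C_1$ such that $e^{p\cdot x}|u|\le e^{-|x|}$ for $|x|\ge C_1t$, $t\ge1$ and $|p-\lambda e|\le1$. Hence
$$\langle u(t)\rangle_p\le Ct^Ne^{C_1|p-\lambda e|t}[u(t)]_{\lambda e}+C .$$
Letting $t\to\infty$ and then $p\to\lambda e$, we get $[u(t)]_{\lambda e}\ge e^{\lambda c^*t-o(t)}$. Thus there are points $x_t$ such that, with $s_t=x_t\cdot e-c^*t$,
$$e^{\lambda s_t}|u(t,x_t)|\ge e^{-o(t)} .$$

Since $u$ is bounded, $s_t\ge-o(t)$. For $\mu>\lambda$, Lemma 2.1 gives $\Psi(\mu e)\le H(\mu e)$. Therefore
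$$(\mu-\lambda)s_t\le\big(H(\mu e)-c^*\mu\big)t+o(t).$$
As $H(\mu e)-c^*\mu=O((\mu-\lambda)^2)$, we conclude that $s_t=o(t)$. This proves assumption 2. ∎

### 4.2 Proof of Theorem 1.1

Fix $u_0$ and a direction $e$. Let $\mathcal V$ be the set of data $v_0$ with $[v_0]_0<[u_0]_0+1$ and $[v_0]_{e/\beta}<[u_0]_{e/\beta}+1$. The corresponding solutions are uniformly bounded, so one value of $P$ serves for all of them.

Let $v,\tilde v$ be two of these solutions, and let $w=v-\tilde v$. By (N1) and (2.2), there is $\gamma>0$, depending only on $\mathcal V$, such that
$$|\mathcal Pw|\le C\min(1,e^{\gamma t-x\cdot e})|w|.$$
In particular, $\langle\mathcal Pw(t)\rangle_{je}\le Ce^{\gamma t}\langle w(t)\rangle_{(j-1)e}$. Use Gronwall's lemma for $j=0$, and then Duhamel's formula and (2.1) for $j=1,2,\dots$. This gives
$$\langle w(t)\rangle_{je}\le C_je^{\gamma_jt}\max_{0\le i\le j}\langle w(0)\rangle_{ie},\qquad\gamma_j=1+\max\big(H(je),\gamma_{j-1}+\gamma\big).$$
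Since $H(je)$ grows superlinearly, there is an integer $j>P$ with $H(je)>\gamma_{j-1}+\gamma$. For this $j$, (2.4) yields
$$\big\|a_v(je)-a_{\tilde v}(je)-\Pi\hat w(0,je)\big\|\le C\max_{0\le i<j}\langle w(0)\rangle_{ie}.\tag{4.1}$$
So $v_0\mapsto a_v(je)$ is continuous on $\mathcal V$.

Suppose that $a_u(je)=0$. Take $\psi\in C_c$ with $\psi\ge0$ and $\psi\not\equiv0$, and let $v_0=u_0+\varepsilon\psi(\cdot-n)$ with $n\in\mathbb Z^N$. Whenever $v_0\in\mathcal V$ and $n\cdot e\geq0$, (4.1) gives
$$a_v(je)=\varepsilon e^{jn\cdot e}\big(\Pi\hat\psi(je)+O(e^{-n\cdot e})\big).$$
Fix $n$ with $n\cdot e$ large. Then $a_v(je)\ne0$ for all small $\varepsilon>0$.

In either case, $u_0$ lies in the closure of an open set of data with $a\not\equiv0$. Proposition 4.1 completes the proof. ∎

### 4.3 Proof of Theorem 1.3

By Kato's inequality, $(|u_1|,\dots,|u_d|)^T$ is a subsolution of the linear system under (1.2). Under the alternative assumption, $|u|$ is a subsolution of the scalar linear equation. In both cases, (2.1) gives
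$$|u(t,x)|\le Ce^{-\lambda^*(e)(x\cdot e-c^*(e)t)},$$
uniformly in $e$. Hence $\mathcal I(T)\subset(T+C)\mathcal W$. Since $u$ is invasive, $X_e(T)/T\to c^*(e)$ for every $e$.

Let $w\in\partial\mathcal W$, and choose $e$ with $w\cdot e=c^*(e)$. If $v\in\mathcal W$ and $v\cdot e=c^*(e)$, then $p\mapsto H(p)-v\cdot p$ is nonnegative and vanishes at $\lambda^*e$. So $v=\nabla H(\lambda^*e)$, and $w$ is the only such point. It follows that ${\rm dist}(w,\mathcal I(T)/T)\to0$.

Since $\mathcal I(\tau T)\subset\mathcal I(T)$ for $0<\tau\le1$, the same holds for $\tau w$. These points are dense in the compact set $\mathcal W$, and distance functions are 1-Lipschitz. The convergence is therefore uniform on $\mathcal W$. ∎

## 5. Unique continuation at infinity

In this section $L=-\Delta$, and $u$ is a nonzero localized solution. We prove that $a\not\equiv0$ under the assumptions of Theorem 1.2.

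Let $u_0$ be supported in $\{|x|\le R_0\}$, and choose $K_0$ with $|\partial_tu-\Delta u|\le K_0|u|$. Then
$$|u(t)|\le e^{K_0t}e^{t\Delta}|u_0|.\tag{5.1}$$

### 5.1 Distant points of low frequency

This subsection does not use periodicity. Define the Appell transform of $u$ by
$$v(y,r)=t^{N/2}e^{|x|^2/4t}u(t,x),\qquad t=\frac1{1+r},\quad x=ty,\quad r\ge0 .$$
A direct computation and (5.1) give
$$|\partial_rv+\Delta v|\le\frac{K_0}{(1+r)^2}|v|,\qquad|v(y,r)|\le Ce^{R_0|y|/2}.\tag{5.2}$$
Let $G_\rho(y)=(4\pi\rho)^{-N/2}e^{-|y|^2/4\rho}$. Given a centre $\bar y$ and $\sigma\ge1/2$, set
$$\Theta(r)=\int|v(y,r)|^2G_{\sigma+r}(y-\bar y)\,dy,\qquad\mathcal N(r)=\frac{\sigma+r}{\Theta(r)}\int|\nabla v(y,r)|^2G_{\sigma+r}(y-\bar y)\,dy .$$
The next lemma is Poon's monotonicity formula [18], in the form that we need.

**Lemma 5.1.** *One has $\Theta>0$ on $[0,\infty)$. For $0\le r\le r'$,*
$$\mathcal N(r)\le\mathcal N(r')+K_0^2\sigma,\qquad\Big|\log\frac{\Theta(r')}{\Theta(r)}-\int_r^{r'}\frac{2\mathcal N(\tau)}{\sigma+\tau}\,d\tau\Big|\le2K_0 .\tag{5.3}$$

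*Proof.* Put $\rho=\sigma+r$ and $V(\xi,r)=v(\bar y+\sqrt\rho\,\xi,r)$. The operator $\mathcal L=-\Delta+\frac12\xi\cdot\nabla$ is self-adjoint in $L^2(G_1d\xi)$. By (5.2),
$$\rho\,\partial_rV=\mathcal LV+\rho\mathcal E,\qquad|\mathcal E|\le K_0(1+r)^{-2}|V|.$$
Also $\Theta=\|V\|^2$ and $\mathcal N=(\mathcal LV,V)/\Theta$. Interior parabolic estimates justify the following identities wherever $\Theta>0$:
$$\frac{\Theta'}{\Theta}=\frac{2\mathcal N}\rho+\frac{2(\mathcal E,V)}\Theta,$$
$$\rho\,\mathcal N'=\frac2\Theta\Big(\|(\mathcal L-\mathcal N)V\|^2+\rho\big((\mathcal L-\mathcal N)V,\mathcal E\big)\Big)\ge-\frac{\rho^2K_0^2}{2(1+r)^4}.$$
Integration gives (5.3) on every interval where $\Theta>0$. Since $u_0\not\equiv0$, we have $\Theta(r)>0$ for large $r$. By (5.3), $\Theta$ cannot reach zero as $r$ decreases to $0$. ∎

Let $I(y)=\int_{|y'-y|<1}|v(y',0)|^2dy'$. We say that $y_0$ is *$(\Lambda,S)$-good* if
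$$\int|v(y,r)|^2e^{-\Lambda|y-y_0|}dy\le e^{\Lambda r+S}I(y_0)\qquad\text{for all }r\ge0.\tag{5.4}$$
The next lemma moves a good point by a distance of order $S$ in a prescribed direction. At the same time it reduces $S$ to the order of $\log S$.

**Lemma 5.2.** *Let $\Lambda\ge1$ and $0<\vartheta\le1/2$. There is $\Lambda'\ge\Lambda$ such that the following holds for all large $S$. If $y_0$ is $(\Lambda,S)$-good and $|\omega|=1$, then there is a $(\Lambda',(N+1)\log S)$-good point $y_1$ with*
$$|y_1-y_0-S\omega|\le\vartheta S,\qquad I(y_1)\ge e^{-\Lambda'S}I(y_0).$$

*Proof.* Use Lemma 5.1 with $\bar y=y_0+S\omega$ and $\sigma=\varepsilon S\geq1$, where $\varepsilon\le1/2$ will be fixed below. Constants $C$ depend only on $\Lambda,K_0,N$. Constants $C_\varepsilon$ may also depend on $\varepsilon$.

**Step 1. Bounds on $\Theta$.** Since $|y|^2/4\rho\ge\Lambda|y|-\Lambda^2\rho$, (5.4) gives
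$$\Theta(r)\le e^{C(S+r)}I(y_0).$$
By (5.2), $|v(\cdot,0)|\le e^{K_0}G_S*|v(\cdot,S)|$. Jensen's inequality then yields
$$I(y_0)\le e^{2K_0}\int|v(y,S)|^2\int_{|y'-y_0|<1}G_S(y-y')\,dy'\,dy .$$
If $C_1$ is large and $|y-y_0|\ge C_1S$, the inner integral is at most $Ce^{-\Lambda|y-y_0|-(\Lambda+2)S}$. By (5.4), this region contributes at most $I(y_0)/2$. On its complement, $G_{\sigma+S}(y-\bar y)\ge e^{-CS}$. Hence
$$\Theta(S)\ge e^{-CS}I(y_0).$$

Thus $\Theta(3S)\le e^{CS}\Theta(S)$. By (5.3), we have $\mathcal N\le CS$ at some point of $[S,3S]$, and therefore on all of $[0,S]$. So $\Theta(r)\le C(1+r/\sigma)^{CS}\Theta(0)$ for $r\le S$. In particular,
$$\Theta(0)\ge\varepsilon^{CS}I(y_0),\qquad\Theta(r)\le Ce^{Cr/\varepsilon}\Theta(0)\quad(0\le r\le S).\tag{5.5}$$

**Step 2. Choice of $y_1$.** If $|y-\bar y|\ge\vartheta S$, then
$$G_\sigma(y-\bar y)\le e^{-\vartheta^2S/8\varepsilon}e^{-|y-\bar y|^2/8\sigma}.$$
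By (5.4), this region contributes at most $e^{CS-\vartheta^2S/8\varepsilon}I(y_0)$ to $\Theta(0)$. Fix $\varepsilon$ so small that, by (5.5), this is at most $\Theta(0)/2$.

Cover the remaining ball by $CS^N$ unit balls centred in it. One of them, with centre $y_1$, contributes at least $S^{-N}\Theta(0)/C$. We have $|\nabla\log G_\sigma(y-\bar y)|\le1/\varepsilon$ for $|y-\bar y|\le2S$. With $G^1=G_\sigma(y_1-\bar y)\le1$, it follows that
$$\Theta(0)\le C_\varepsilon S^NG^1I(y_1),\qquad I(y_1)\ge e^{-C_\varepsilon S}I(y_0).\tag{5.6}$$

**Step 3. The point $y_1$ is good.** For $r\le S$ and $|y-y_1|\le S$,
$$G_{\sigma+r}(y-\bar y)\ge C_\varepsilon^{-1}G^1e^{-|y-y_1|/\varepsilon}.$$
By (5.5) and (5.6), we obtain for $r\le S$
$$\int_{|y-y_1|\le S}|v(y,r)|^2e^{-|y-y_1|/\varepsilon}dy\le C_\varepsilon S^Ne^{Cr/\varepsilon}I(y_1).$$
In the remaining region, $|y-y_1|+r\ge S$. There
$$\Lambda'(|y-y_1|+r)\ge\Lambda(|y-y_0|+r)+(\Lambda'-3\Lambda)S .$$
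By (5.4) and (5.6), this region contributes at most $I(y_1)$ to $e^{-\Lambda'r}\int|v|^2e^{-\Lambda'|y-y_1|}dy$, provided that $\Lambda'$ is large. Since $C_\varepsilon S^N+1\le S^{N+1}$ for large $S$, the lemma follows. ∎

**Proposition 5.3.** *Let $\mathcal C$ be a nonempty open cone. There is $C$ such that the following holds for all large $S$, with $M=(\log S)^N$. There is $p\in\mathcal C$ with $S/5\le|p|\le S$ and*
$$|n\cdot p|\ge M^2\qquad\text{for all }n\in\mathbb Z^N,\ 0<|n|\le M,\tag{5.7}$$
*such that $w=e^{p\cdot x}u(1,\cdot)$ satisfies*
$$\|w\|_{L^2}\ge e^{|p|^2-CS},\qquad\|\nabla w\|^2_{L^2}\le C\log S\,\|w\|_{L^2}^2.\tag{5.8}$$

*Proof.* By Lemma 5.1, there is $y_0$ with $I(y_0)>0$. By (5.2), it is $(R_0+1,S)$-good for large $S$. Choose a unit vector $\omega_0$ and $\vartheta\le1/2$ such that $\mathcal C$ contains the ball of radius $2\vartheta$ about $\omega_0$. Let $S_j=S^{2^{-j}}$. Lemma 5.2 with direction $\omega_0$ produces a point $y_1$ which is $(\Lambda_1,S_1)$-good.

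Suppose that $y_j$ is $(\Lambda_j,S_j)$-good, where $j\ge1$. Its resonances are
$$F_j=\{n\in\mathbb Z^N:0<|n|\le M,\ |n\cdot y_j|\le S_j^{3/2}\}.$$
If $F_j=\varnothing$, we stop. Otherwise choose $n_*\in F_j$ with $n_*\cdot y_j\ge0$, and apply Lemma 5.2 at scale $S_j$ with $\omega=n_*/|n_*|$. The new point $y_{j+1}$ is $(\Lambda_{j+1},S_{j+1})$-good, and
$$|y_{j+1}-y_j|\le2S_j,\qquad n_*\cdot y_{j+1}\ge S_j/2 .$$

If $n\in F_{j+1}$, then $|n\cdot y_j|\le S_j^{3/4}+2MS_j\le S_j^{3/2}$. So $F_{j+1}\subset F_j$. Suppose that $n_*$ were in the span of $F_{j+1}$. By Cramer's rule, it would be a combination of at most $N$ elements of $F_{j+1}$, with coefficients bounded by $M^N$. This would give
$$|n_*\cdot y_{j+1}|\le NM^NS_j^{3/4}<S_j/2,$$
a contradiction. So the dimension of the span drops at each step, and the process stops at some $j\le N+1$. The numbers $\Lambda_j$ do not depend on $S$.

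Let $y_*$ be the last point, and let $p=y_*/2$. For large $S$, we have $p\in\mathcal C$, $S/5\le|p|\le S$, and (5.7) holds. Moreover, $I(y_*)\ge e^{-CS}$, and $y_*$ is $(C,(N+1)\log S)$-good.

Apply Lemma 5.1 with centre $y_*$ and $\sigma=1/2$. Then $\Theta(0)\ge I(y_*)/C$ and $\Theta(1)\le CS^{N+1}I(y_*)$. Hence $\mathcal N(0)\le C\log S$. Finally,
$$w(y)=e^{|p|^2}e^{-|y-y_*|^2/4}v(y,0).$$
So $\|w\|^2_{L^2}$ is a fixed multiple of $e^{2|p|^2}\Theta(0)$. An integration by parts gives $\|\nabla w\|_{L^2}^2\le(2\mathcal N(0)+N/2)\|w\|_{L^2}^2$. This proves (5.8). ∎

### 5.2 Isolated eigenvalues

Write $\zeta=p+i\eta$ and $\zeta^2=\zeta\cdot\zeta$. We have $\mathcal A_\zeta=(\nabla-\zeta)^2+B$. On the mode $e^{2\pi in\cdot x}$, the operator $(\nabla-\zeta)^2-\zeta^2$ is multiplication by
$$D_n(\zeta)=4\pi(n\cdot\eta-\pi|n|^2)-4\pi i\,n\cdot p .$$
Let $\gamma(\zeta)=\inf_{n\ne0}|D_n(\zeta)|$, and let $\Pi^0$ be the projection onto constants. In case (a), we assume that $\overline B$ has distinct eigenvalues $b_j$. In case (b), there is a single index $j=1$, and $b_1$ is the mean of $b$.

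**Lemma 5.4.** *There is $\Gamma\ge1$ such that, whenever $\gamma=\gamma(\zeta)\ge\Gamma$, the spectrum of $\mathcal A_\zeta$ in the disc $|\nu-\zeta^2|\le\gamma/2$ consists of simple eigenvalues*
$$\nu_j(\zeta)=\zeta^2+b_j+O(1/\gamma).$$
*Their projections $\Pi_j$ are uniformly bounded, and $\sum_j\Pi_j=\Pi^0+O(1/\gamma)$. The same holds for $\mathcal A_z^n$, with $\zeta=zn$ and with the infimum restricted to multiples of $n$. All constants are locally uniform in $B\in L^\infty$.*

*Proof.* The operator $(\nabla-\zeta)^2$ is normal. So its resolvent has norm at most $2/\gamma$ on the boundary of the disc. A Neumann series shows that the total projection $\Pi$ of $\mathcal A_\zeta$ in the disc is $\Pi^0+O(1/\gamma)$. Thus $\Pi^0$ maps the range of $\Pi$ onto the constants, with an inverse $\iota=I+O(1/\gamma)$. Since $\Pi^0(\mathcal A_\zeta-\zeta^2)=\Pi^0B$, the restriction of $\mathcal A_\zeta-\zeta^2$ to this range is conjugate, through $\iota$, to
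$$\Pi^0B\iota=\overline B+O(1/\gamma).$$
The assertions follow. The proof for $\mathcal A^n_z$ is identical. ∎

We take $\Gamma$ so large that the errors $O(1/\gamma)$ are much smaller than the distances between the $b_j$, and that $\Gamma>10\|B\|_\infty$.

### 5.3 Completion of the proof of Theorem 1.2

By (5.1), $[u(t)]_q\le Ce^{R_0|q|+(|q|^2+K_0)t}$ for all $q$. Put $\theta=1/(1+\beta/2)<1$. For large $|p|$ it follows that
$$\|\hat g(t,p+i\eta)\|_{L^2}\le Ce^{R_0|p|+\theta|p|^2t},\qquad\Psi_\beta(p)\le\theta|p|^2.\tag{5.9}$$
So a simple eigenvalue with ${\rm Re}\,\nu>\theta|p|^2$ defines a point of $\mathcal S$ when $|p|$ is large.

**Step 1. The sheets.** In case (a), let $n$ be as in Definition 1.2. In case (b), let $n$ be any primitive vector. Since $N\ge2$, there is a unit vector $\omega\perp n$ such that $\omega\cdot n'\ne0$ for all $n'\in\mathbb Z^N\setminus\mathbb Zn$.

Let $F=\{n'\in\mathbb Z^N:0<|n'|^2\le\Gamma\}$. Let $\mathcal C$ be the open convex cone of all $p$ such that, for each $n'\in F$, the number $n'\cdot p$ has the sign that $n'\cdot(\omega+\varepsilon n)$ has for small $\varepsilon>0$. For a large $P'\ge P$, put
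$$\mathcal C'=\{p\in\mathcal C:|p|>P',\ |n'\cdot p|>\Gamma\ \text{ for all }n'\in F\}.$$
This set is open. It is also connected, since two of its points can be dilated and then joined by a segment. On it, $\gamma(p)\ge\Gamma$. Let $\mathcal S_j$ be the connected component of $\mathcal S$ which contains $\{(p,\nu_j(p)):p\in\mathcal C'\}$.

For $p\in\mathcal C'$, the numerical range of $\mathcal A_p$ gives $H(p)\le|p|^2+\|B\|_\infty$. Also $H(p)\ge{\rm Re}\,\nu_1(p)$. So $H(p)$ lies in the disc of Lemma 5.4. By continuity, $H=\nu_{j_0}$ on $\mathcal C'$ for one index $j_0$.

If $a\equiv0$, then $Z$ vanishes on an open subset of the real points of $\mathcal S_{j_0}$, and hence on all of $\mathcal S_{j_0}$. We show that this is impossible.

**Step 2. $Z$ does not vanish identically on some $\mathcal S_j$.** Take $p$ and $w$ from Proposition 5.3, with $S$ large. Then $p\in\mathcal C'$. Let $\tilde w(\eta)=\int e^{i\eta\cdot x}w\,dx$. We have
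$$\Pi^0\hat u(1,p+i\eta)=\tilde w(\eta),\qquad\|\hat u(1,p+i\eta)\|_{L^2}^2=\sum_{n'\in\mathbb Z^N}|\tilde w(\eta-2\pi n')|^2 .$$
By (5.8), the ball $\mathcal B=\{|\eta|\le\log S\}$ carries at least half of $\int|\tilde w|^2$. Plancherel's theorem gives
$$\int_{\mathcal B}\big(\|\hat u(1,p+i\eta)\|_{L^2}^2+\|w\|_{L^2}^2\big)\,d\eta\le CM\int_{\mathcal B}|\tilde w|^2\,d\eta .$$
So there is $\eta\in\mathcal B$ such that, with $\zeta=p+i\eta$,
$$|\tilde w(\eta)|\ge C^{-1}M^{-1/2}\big(\|\hat u(1,\zeta)\|_{L^2}+\|w\|_{L^2}\big).\tag{5.10}$$

For $0\le\tau\le1$ we have $\gamma(p+i\tau\eta)\ge M^2$. Indeed, use ${\rm Im}\,D_{n'}$ and (5.7) when $|n'|\le M$, and use ${\rm Re}\,D_{n'}$ when $|n'|>M$. Along this segment, ${\rm Re}\,\nu_j=|p|^2+O(\log^2S)$. Therefore $(\zeta,\nu_j(\zeta))\in\mathcal S_j$ for every $j$.

By Lemma 5.4, $\sum_j\Pi_j=\Pi^0+O(M^{-2})$ at $\zeta$. Together with (5.10) and (5.8), this gives an index $j$ for which
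$$\|\Pi_j\hat u(1,\zeta)\|_{L^2}\ge e^{|p|^2-CS}.$$
Now use (2.4) with $t=1$. Its first term has norm at least $e^{-CS}$. By (5.9), its integral term has norm at most $e^{CS-(1-\theta)|p|^2}$. Since $|p|\ge S/5$, we get $Z(\zeta,\nu_j(\zeta))\ne0$ for large $S$.

In case (b) there is only one sheet, so $a\not\equiv0$.

**Step 3. The sheets are translates of one another.** Assume that $B$ is linked, and fix $j$. There are a real $z_0>\Gamma$, an integer $k$, and a compact path $(z(\tau),\nu(\tau))$ of simple eigenvalues of $\mathcal A^n_z$, which goes from $(z_0,\nu_j^n(z_0))$ to $(z_0+2\pi ik,\nu_1^n(z_0))$. Put $\zeta=\lambda\omega+z(\tau)n$, with $\lambda$ real. Then
$$\mathcal A_\zeta-\lambda^2=(\nabla-zn)^2-2\lambda\omega\cdot\nabla+B .$$

Consider the resolvent of the constant-coefficient part at a fixed large real number $\nu_0$. On $\mathcal H_n$ it does not depend on $\lambda$. On $\mathcal H_n^\perp$ it tends to zero in norm as $\lambda\to\infty$. Indeed, the real part of the symbol controls all high modes, and the term $4\pi i\lambda\,\omega\cdot n'$ controls the finitely many others. The compression of $B$ to $\mathcal H_n$ is $B_n$. A Neumann series therefore shows that
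$$(\nu_0+\lambda^2-\mathcal A_\zeta)^{-1}\longrightarrow(\nu_0-\mathcal A^n_z)^{-1}\oplus0$$
in norm, uniformly in $\tau$.

For large $\lambda$, the operators $\mathcal A_\zeta$ thus have a continuous path of simple eigenvalues $\lambda^2+\nu(\tau)+o(1)$. By (5.9), this path lies in $\mathcal S$. The point $p=\lambda\omega+z_0n$ belongs to $\mathcal C'$. By Lemma 5.4, the path starts at $(p,\nu_j(p))$ and ends at $(p+2\pi ikn,\nu_1(p))$.

So each $\mathcal S_j$ is a lattice translate of $\mathcal S_1$. If $Z$ vanished on $\mathcal S_{j_0}$, it would vanish on every $\mathcal S_j$, contrary to Step 2. Hence $a\not\equiv0$, and Proposition 4.1 proves Theorem 1.2. ∎

## Appendix A. Linked fields are generic

**Proposition A.1.** *Among cooperative and fully coupled fields, the linked ones form an open and dense set for the uniform norm. Every smooth field in this class is a $C^\infty$ limit of linked ones.*

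*Proof.* **Step 1. Openness.** Definition 1.2 involves finitely many compact paths of simple eigenvalues. These persist under small bounded perturbations of $B$. Their endpoints keep their labels, by Lemma 5.4.

**Step 2. Approximation.** Take a Fejér mean of the given field, and add a small constant matrix. We obtain a trigonometric polynomial $B^0$ with positive off-diagonal entries, whose mean has distinct eigenvalues $b_j$.

Choose a real matrix $E$ whose entries, in an eigenbasis of this mean, satisfy $E_{1j}E_{j1}\ne0$ for all $j\ne1$. This excludes only finitely many proper subspaces of real matrices. Choose a primitive $n$ such that $B^0$ has no frequencies in $\mathbb Zn\setminus\{0\}$ and
$$26|n|^2\ge\max_{i,j}|b_i-b_j|.\tag{A.1}$$
Put $B=B^0+2\varepsilon E\cos(2\pi n\cdot x)$. For small $\varepsilon$, this field is cooperative and fully coupled, and
$$B_n=\overline{B^0}+2\varepsilon E\cos(2\pi n\cdot x).$$
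It remains to show that $B$ is linked for small $\varepsilon\ne0$.

**Step 3. A branch point.** For $\varepsilon=0$, the eigenvalues of $\mathcal A_z^n$ are
$$\nu_{k,l}(z)=|n|^2(z-2\pi ik)^2+b_l,\qquad k\in\mathbb Z,\ 1\le l\le d .$$
Fix $j\ne1$. The branches $\nu_{0,j}$ and $\nu_{1,1}$ cross at the point $z_*$ defined by $|n|^2(4\pi iz_*+4\pi^2)=b_1-b_j$. At this point,
$$\nu_{k,l}-\nu_{0,j}=-4\pi^2|n|^2k(k-1)-k(b_1-b_j)+b_l-b_j .$$
By (A.1) and the distinctness of the $b_l$, no other branch passes through the crossing. The eigenvalue there is double and semisimple.

Near $(z,\varepsilon)=(z_*,0)$, the two eigenvalues are those of a holomorphic $2\times2$ matrix. To first order, its diagonal entries differ by $4\pi i|n|^2(z-z_*)$, and its off-diagonal entries are $\varepsilon E_{1j}$ and $\varepsilon E_{j1}$. Its discriminant is therefore
$$-16\pi^2|n|^4(z-z_*)^2+4\varepsilon^2E_{1j}E_{j1}+O\big((|z-z_*|+|\varepsilon|)^3\big).$$
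For small $\varepsilon\ne0$, Rouché's theorem shows that it has two simple zeros in a fixed small disc about $z_*$. A loop around one of them exchanges the two eigenvalues.

For $\varepsilon=0$, each branch meets the others only at a discrete set of points. So we can join a large real $z_0$ to a boundary point of the disc by a path on which $\nu_{0,j}$ is simple. We can also join this boundary point to $z_0+2\pi i$ by a path on which $\nu_{1,1}$ is simple. Both paths persist for small $\varepsilon$. Together with the loop, they continue $\nu_j^n$ to $\nu_1^n(\cdot-2\pi i)$. This holds for every $j\neq1$, so $B$ is linked. ∎
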